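\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ee{\varepsilon}

\title[Lex-segment ideals maximize deviations]{A Short Proof that Lex-Segment Ideals Maximize Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 13D40, 16E45.}
\keywords{Deviations, Poincar\'e series, Koszul complex, Golod ring, lex-segment ideal.}

\begin{document}

\begin{abstract}
The deviations of a graded algebra are the exponents in a product expansion of the Poincar\'e series of its residue field. Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano proved that, for a given Hilbert function, they are largest for the lex-segment ideal. We give a short proof over an arbitrary field. We show that the quotient of the two Poincar\'e series has no positive coefficient after the constant term, and that such a series has no positive exponent in its product expansion.
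\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $k$ be a field, $S=k[T_1,\ldots,T_n]$, and $\fn=(T_1,\ldots,T_n)$, and consider a quotient $R=S/I$ by a homogeneous ideal $I\subseteq\fn^2$. We write
$$
\beta_i^S(R)=\dim_k\Tor_i^S(R,k)
\qquad\text{and}\qquad
P_k^R(z)=\sum_{i\gs 0}\dim_k\Tor_i^R(k,k)\,z^i
$$
for the Betti numbers of $R$ and the Poincar\'e series of its residue field. The deviations of $R$ are the integers $\ee_i(R)$ defined by
\begin{equation}\label{product}
P_k^R(z)=\prod_{i\gs1}f_i^{\,\ee_i(R)},
\qquad\text{where}\quad
f_i=\begin{cases}1+z^i&\text{if $i$ is odd,}\\ (1-z^i)^{-1}&\text{if $i$ is even.}\end{cases}
\end{equation}

Let $L$ be the lex-segment ideal with the same Hilbert function as $I$. Several invariants of $S/I$ are bounded above by those of $S/L$. This was shown for the Betti numbers by Bigatti, Hulett, and Pardue (cf.\ \cite{Bigatti,Hulett,Pardue}), and for the Poincar\'e series by Peeva (cf.\ \cite{Peeva}). Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano strengthened Peeva's result by proving in \cite[Theorem 3.4]{BDGMS} that
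$$
\ee_i(S/I)\ls\ee_i(S/L)\qquad\text{for every } i\gs1.
$$
They first show that deviations cannot drop under Gr\"obner degeneration, by specializing a minimal model of a flat family and applying a theorem of Avramov on non-minimal models. They then track the deviations along Pardue's chain of coordinate changes, degenerations, and polarizations from $I$ to $L$. Their second proof, valid only in characteristic zero, combines the degeneration theorem with generic initial ideals and the structure of the homotopy Lie algebra of a Golod ring. We are not aware of any other proof.

In Theorem \ref{main} we obtain the same inequality, in every characteristic, by comparing $S/I$ with $S/L$ directly. The differences $\ee_i(S/I)-\ee_i(S/L)$ are the exponents of the quotient $P^{S/I}_k/P^{S/L}_k$, so we estimate this quotient. A dimension count (Proposition \ref{count}) shows that its coefficients in positive degrees are non-positive, and an elementary fact about power series (Proposition \ref{series}) transfers this sign to the exponents. No minimal models, Lie algebras, initial ideals, or polarizations are needed. In particular, we neither use nor reprove the results of \cite{BDGMS} on initial ideals and on asymptotic growth.

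About $L$ we need only two classical statements, both also used in \cite{BDGMS}: the ring $S/L$ is Golod, and its total Betti numbers bound those of $S/I$. Given these, the proof is complete at the end of Section \ref{Extremal}. To show that Pardue's construction is not needed even indirectly, we derive both statements in Section \ref{Lex} from Golod's criterion and Green's bound on Hilbert functions.

\section{Preliminaries}\label{Preliminaries}

Our general reference is \cite{Avramov}. The symbol $\preceq$ denotes coefficientwise inequality of power series; it is preserved under multiplication by a series with non-negative coefficients. Every $G\in1+z\mathbb{Z}[[z]]$ has a unique expansion $G=\prod_{i\gs1}f_i^{\,\ee_i(G)}$ with integer exponents, because $f_i\equiv1+z^i \pmod{z^{i+1}}$ (cf.\ \cite[7.1.1]{Avramov}). Uniqueness gives
\begin{equation}\label{additive}
\ee_i(G/G')=\ee_i(G)-\ee_i(G').
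\end{equation}

Let $R=S/I$ with $I\subseteq\fn^2$ homogeneous, and set $\fm=\fn R$. We denote by $K$ the {\bf Koszul complex} of $R$, that is, the exterior algebra over $R$ on $e_1,\ldots,e_n$ with $\partial e_j=T_j$. Thus $\partial K_1=\fm$ and $\dim_kH_i(K)=\beta_i^S(R)$. Set
$$
B_R(z)=\sum_{i\gs1}\beta_i^S(R)\,z^{i+1}
\qquad\text{and}\qquad
Q_R(z)=\frac{P_k^R(z)}{(1+z)^n}.
$$
The ring $R$ is {\bf Golod} if $Q_R=1/(1-B_R)$.

Adjoining to $K$ exterior and divided power variables of homological degree at least $2$, so as to kill homology minimally, produces the {\bf acyclic closure} of $k$ over $R$. By the theorem of Gulliksen and Schoeller, it is the minimal free resolution of $k$ (cf.\ \cite{Gulliksen,Schoeller}, \cite[6.3.5]{Avramov}). Taking $V$ to be the span of the monomials in the new variables, we record the only part of this theorem that we use.

\begin{thm}[Gulliksen, Schoeller]\label{GS}
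The minimal free resolution $F$ of $k$ over $R$ is a DG module over $K$ whose underlying graded $K$-module is $K\otimes_kV$, for some graded vector space $V=\bigoplus_{p\gs0}V_p$.
\end{thm}

Comparing ranks, we see that $Q_R=\sum_p(\dim_kV_p)z^p$. In particular $Q_R\succeq0$.

The {\bf lex-segment ideal} $L$ of $I$ is spanned in each degree $d$ by the $\dim_kI_d$ largest monomials in the lexicographic order with $T_1>\cdots>T_n$. It is an ideal by Macaulay's theorem, and $L\subseteq\fn^2$ since $I\subseteq \fn^2$. The following facts hold over every field; see Section \ref{Lex} for a proof.

\begin{thm}\label{classical}
Let $I\subseteq\fn^2$ be a homogeneous ideal with lex-segment ideal $L$.
\begin{enumerate}
\item[(a)] The ring $S/L$ is Golod {\rm(cf.\ \cite{AramovaHerzog,Peeva}, \cite[Theorem 4]{HRW})}.
\item[(b)] One has $\beta_i^S(S/I)\ls\beta_i^S(S/L)$ for all $i$ {\rm(cf.\ \cite{Bigatti,Hulett,Pardue})}.
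\end{enumerate}
\end{thm}

\section{Extremal deviations}\label{Extremal}

In this section we prove the main theorem. We start with the statement on power series. It is a numerical form of the fact that the exponents of $1/(1-W)$, for $W\succeq 0$, are the ranks of a free graded Lie algebra. Its proof imitates Lazard elimination (cf.\ \cite{Reutenauer}), but uses only the definition of the $f_i$.

\begin{prop}\label{series}
Let $G\in1+z\mathbb{Z}[[z]]$. If $G\preceq1$, then $\ee_i(G)\ls0$ for every $i\gs1$.
\end{prop}

\begin{proof}
Suppose $G\neq1$ and let $i$ be the lowest degree in which $G$ has a negative coefficient. Write $G=1-z^i-U$ with $U\succeq0$. Since $f_i\succeq0$, and $f_i\cdot(1-z^i)$ equals $1$ or $1-z^{2i}$, we have
$$
f_i\,G=f_i\cdot(1-z^i)-f_i\,U\preceq1.
$$
Moreover $f_i\,G\equiv G+z^i\pmod{z^{i+1}}$. Hence finitely many multiplications by $f_i$ remove the term of degree $i$, while preserving the hypothesis and the terms of lower degree. Treating the degrees in increasing order, we find integers $c_i\gs0$ with $G\prod_{i\gs1}f_i^{\,c_i}=1$. Thus $\ee_i(G)=-c_i$.
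\end{proof}

The next proposition adapts the classical count behind Serre's inequality $Q_R\preceq1/(1-B_R)$ (cf.\ \cite[3.3.2]{Avramov}). We count generators over $K$ rather than over $R$, and we keep the resulting recursion instead of solving it.

\begin{prop}\label{count}
Let $I\subseteq\fn^2$ be a homogeneous ideal and $R=S/I$. Then
$$
Q_R\cdot(1-B_R)\preceq1.
$$
\end{prop}

\begin{proof}
Let $F=K\otimes_kV$ be as in Theorem \ref{GS}, and set $v_p=\dim_kV_p$ and $\beta_i=\beta_i^S(R)$. As $v_0=1$, we have to show that
\begin{equation}\label{recursion}
v_p\ls\sum_{q\ls p-2}v_q\,\beta_{p-1-q}\qquad\text{for every }p\gs1.
\end{equation}
Put $F^{(q)}=K\otimes_kV_{\ls q}$. For degree reasons $\partial V_q\subseteq F^{(q-1)}$. By the Leibniz rule, $F^{(q)}$ is a subcomplex of $F$, and $F^{(q)}/F^{(q-1)}$ is a direct sum of $v_q$ copies of $K$ shifted by $q$. The long exact sequences in homology then show that $\dim_kH_{p-1}(F^{(p-2)})$ is at most the right-hand side of \eqref{recursion}.

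Let $C=F/F^{(p-2)}$. Since $H_p(F)=0$, the space $H_p(C)$ embeds in $H_{p-1}(F^{(p-2)})$. It therefore suffices to map $H_p(C)$ onto $V_p$. We have
$$
C_p=(R\otimes_kV_p)\oplus(K_1\otimes_kV_{p-1})
\qquad\text{and}\qquad
C_{p-1}=R\otimes_kV_{p-1}.
$$
Let $\varphi\colon C_p\to V_p$ be the first projection followed by reduction modulo $\fm$. Since $F$ is minimal, $\partial C\subseteq\fm C$, so $\varphi$ vanishes on boundaries. For the same reason, given $y\in V_p$, in the complex $C$ we have
$$
\partial y\in\fm\otimes_kV_{p-1}=\partial(K_1\otimes_kV_{p-1}).
$$
Choose $w\in K_1\otimes_kV_{p-1}$ with $\partial w=\partial y$. Then $y-w$ is a cycle of $C$ with $\varphi(y-w)=y$. Hence $\varphi$ induces a surjection $H_p(C)\to V_p$.
\end{proof}

We can now prove \cite[Theorem 3.4]{BDGMS}, together with an inequality of power series that implies it.

\begin{thm}\label{main}
Let $k$ be any field, $S=k[T_1,\ldots,T_n]$, and $\fn=(T_1,\ldots,T_n)$. If $I\subseteq\fn^2$ is a homogeneous ideal with lex-segment ideal $L$, then $P_k^{S/I}/P_k^{S/L}\preceq1$ and
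$$
\ee_i(S/I)\ls\ee_i(S/L)\qquad\text{for every }i\gs1.
$$
\end{thm}

\begin{proof}
By Theorem \ref{classical} we have $1/Q_{S/L}=1-B_{S/L}\preceq1-B_{S/I}$. Multiplying by $Q_{S/I}\succeq0$ and using Proposition \ref{count}, we obtain
$$
\frac{P_k^{S/I}}{P_k^{S/L}}=\frac{Q_{S/I}}{Q_{S/L}}\preceq Q_{S/I}\cdot(1-B_{S/I})\preceq1.
$$
Now Proposition \ref{series} and \eqref{additive} give $\ee_i(S/I)-\ee_i(S/L)\ls0$.
\end{proof}

\begin{remark}
The proof applies with $L$ replaced by any homogeneous ideal $J\subseteq\fn^2$ such that $S/J$ is Golod and $\beta_i^S(S/I)\ls\beta_i^S(S/J)$ for all $i$. In \cite[Proposition 3.2]{BDGMS} the inequality $\ee_i(S/I)\ls\ee_i(S/J)$ is obtained under the additional assumption that $S/I$ is Golod. Dropping that assumption is what makes it unnecessary to degenerate $I$.
\end{remark}

\begin{remark}
Multiplying $P_k^{S/I}/P_k^{S/L}\preceq1$ by $P_k^{S/L}$ yields Peeva's inequality $P_k^{S/I}\preceq P_k^{S/L}$. This step loses information: by \cite[Example 3.6]{BDGMS}, an inequality between Poincar\'e series need not pass to the deviations.
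\end{remark}

\begin{example}
Let $n=2$ and $I=(T_1^2,T_2^2)$, so that $L=(T_1^2,T_1T_2,T_2^3)$. Then $P_k^{S/I}=1/(1-z)^2$ and $P_k^{S/L}=(1+z)^2/(1-3z^2-2z^3)=1/(1-2z)$, whence
$$
P_k^{S/I}/P_k^{S/L}=1-z^2-2z^3-3z^4-\cdots.
$$
The procedure of Proposition \ref{series} gives $(c_1,\ldots,c_4)=(0,1,2,3)$. Accordingly, the first four deviations are $2,2,0,0$ for $S/I$ and $2,3,2,3$ for $S/L$.
\end{example}

\section{Koszul homology of lex-segment ideals}\label{Lex}

In this section we prove Theorem \ref{classical} without deformations and in any characteristic. The ideas are known. The bound \eqref{bound} appears in \cite[Corollary 1.2]{CHH}, the Koszul cycles used for (a) are those of \cite{AramovaHerzog,Peeva}, and the summation used for (b) is modelled on \cite[Proposition 3.6]{Conca}. For an earlier use of Green's theorem to bound Betti numbers, see \cite{CGP}. We rely on two textbook results.

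\begin{itemize}
\item \emph{Golod's criterion} (cf.\ \cite[5.2.2]{Avramov}). If $H_{\gs1}(K)$ is spanned by the classes of a graded vector space $Z$ of cycles with $Z\cdot Z=0$, then $R$ is Golod.
\item \emph{Green's theorem} (cf.\ \cite{Green}, or \cite[4.2.12]{BH} for its numerical form). Let $k$ be infinite and let $J,M\subseteq k[T_1,\ldots,T_p]$ be homogeneous ideals, with $M$ a lex-segment ideal. If $\dim_kJ_d\gs\dim_kM_d$, then $\dim_k(J,y)_d\gs\dim_k(M,T_p)_d$ for all $y$ in a non-empty Zariski open set of linear forms.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{classical}]
Let $R$ be either $S/I$ or $S/L$. For $0\ls p\ls n$, let $R^{(p)}=R/(T_{p+1},\ldots,T_n)$ and let $K^{(p)}$ be the Koszul complex of $R^{(p)}$ on $T_1,\ldots,T_p$. Thus $K^{(0)}=k$ and $K^{(n)}=K$. For $p\gs1$ set
$$
A^{(p)}=(0:_{R^{(p)}}T_p),\qquad \alpha_p(R)=\dim_kA^{(p)},\qquad
Z^{(p)}=A^{(p)}e_p\otimes_SE,
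$$
where $E$ is the Koszul complex of $S$ on $T_1,\ldots,T_{p-1}$. Sending $T_p$ and $e_p$ to zero defines a surjection $K^{(p)}\to K^{(p-1)}$ with kernel $(R^{(p)}e_p\to T_pR^{(p)})\otimes_SE$. This kernel contains $Z^{(p)}$ as a subcomplex. The quotient is contractible, since $T_p\colon R^{(p)}/A^{(p)}\to T_pR^{(p)}$ is an isomorphism. We obtain a long exact sequence
\begin{equation}\label{les}
\cdots\to H_i(Z^{(p)})\to H_i(K^{(p)})\to H_i(K^{(p-1)})\to\cdots.
\end{equation}
Hence, whenever the $\alpha_p(R)$ are finite,
\begin{equation}\label{bound}
\beta_i^S(R)\ls\sum_{p=1}^n\dim_kZ^{(p)}_i=\sum_{p=1}^n\binom{p-1}{i-1}\alpha_p(R)\qquad\text{for }i\gs1.
\end{equation}

(a) Let $R=S/L$. As $L$ is a monomial ideal, each $R^{(p)}$ is also a subring of $R$, and the inclusion $K^{(p-1)}\subseteq K^{(p)}$ splits the surjection above. If $u$ is a monomial with $uT_p\in L$, then $uT_j\in L$ for all $j\ls p$. Therefore $(T_1,\ldots,T_p)A^{(p)}=0$, so $\alpha_p(R)$ is finite and $Z^{(p)}$ has zero differential. By \eqref{les}, the space of cycles $Z=\bigoplus_pZ^{(p)}$ maps isomorphically onto $H_{\gs1}(K)$. In particular, \eqref{bound} is an equality for $S/L$. Since $L\subseteq\fn^2$, we have $A^{(q)}\subseteq(T_1,\ldots,T_q)$, and thus $A^{(q)}A^{(p)}=0$ for $q\ls p$. Hence $Z\cdot Z=0$ and $R$ is Golod.

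(b) Since \eqref{bound} is an equality for $S/L$, it suffices to show that $\alpha_p(S/I)\ls\alpha_p(S/L)$ for all $p$, after applying a change of coordinates to $I$. Extending the field does not affect Betti numbers, so we may assume that $k$ is uncountable. Then a single linear form satisfies Green's theorem in all degrees. Let $h_p$ and $\ell_p$ be the Hilbert functions of $(S/I)^{(p)}$ and $(S/L)^{(p)}$, so that $h_n=\ell_n$. The image of $L$ in $k[T_1,\ldots,T_p]$ is again a lex-segment ideal. We apply Green's theorem for $p=n,\ldots,1$, each time acting on $I$ by a linear change of $T_1,\ldots,T_p$ that takes $y$ to $T_p$. In this way we arrange that $h_p\ls\ell_p$ for all $p$.

For $R=S/I$, summing dimensions over $d\ls N$ in the exact sequences
$$
0\to A^{(p)}_{d-1}\to R^{(p)}_{d-1}\xrightarrow{\,T_p\,}R^{(p)}_d\to R^{(p-1)}_d\to0
$$
gives $\dim_kA^{(p)}_{<N}=\sum_{d\ls N}h_{p-1}(d)-h_p(N)$. The same formula holds for $S/L$ with $\ell$ in place of $h$. Suppose that $h_p$ and $\ell_p$ agree in large degrees, as they do for $p=n$. Subtracting the two formulas, we get for $N\gg0$
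$$
\alpha_p(S/L)-\dim_kA^{(p)}_{<N}=\sum_{d\ls N}\big(\ell_{p-1}(d)-h_{p-1}(d)\big),
$$
where $A^{(p)}$ refers to $S/I$. The summands on the right are non-negative integers, so $\alpha_p(S/I)\ls\alpha_p(S/L)$. The left-hand side is at most $\alpha_p(S/L)$, so only finitely many summands are non-zero. Thus $h_{p-1}$ and $\ell_{p-1}$ agree in large degrees, and descending induction on $p$ finishes the proof.
\end{proof}

\end{document}
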